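\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{alg}{Algorithm}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Parity Projection and the Complexity of Classical Knot Recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ichihara, Nishimura and Tani showed that deciding whether a virtual knot diagram represents a classical knot is in NP.
We give a short proof, in which normal annuli serve only to select crossings to be erased from the Gauss code.
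The same method solves the problem in time $2^{\cO(c)}$ for diagrams with $c$ real crossings.
\end{abstract}

\section{Introduction}

By a \emph{knot} we mean a circle embedded in the interior of a $3$-manifold.
We work in the piecewise linear category, and we write $I=[0,1]$.

The \emph{virtual knots} of Kauffman \cite{Kau} are given by plane diagrams with two kinds of crossings, real and virtual.
Those which admit a diagram without virtual crossings are called \emph{classical}, and they correspond to knots in the $3$-sphere.
\emph{Classical knot recognition} asks whether a given diagram represents a classical knot.

For knots in the $3$-sphere, Hass, Lagarias and Pippenger \cite{HLP} used normal surfaces to place unknot recognition in NP, and Lackenby \cite{Lack} placed it in co-NP.
For virtual knots, Ichihara, Nishimura and Tani obtained the following result, of which we give a new proof.

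\begin{thm}[Ichihara, Nishimura and Tani \cite{INT}]\label{thm:main}
The classical knot recognition problem belongs to NP.
\end{thm}

A diagram determines a knot in a thickened surface $S\times I$.
By a theorem of Kuperberg \cite{K}, a classical knot can be brought to genus zero by repeatedly cutting along vertical annuli which miss the knot.
Each annulus may be exponentially large, and each lies in the manifold produced by the previous cut, so the difficulty is to keep these manifolds small.
In \cite{INT} this is done by crushing the triangulation along the annulus, classifying and repairing the resulting singularities, and retriangulating the boundary.

Our proof never modifies a triangulation.
A non-separating vertical annulus divides the crossings of the diagram into even and odd ones.
There is at least one odd crossing, and erasing all odd crossings does not change the virtual knot.
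We therefore erase them, discard the $3$-manifold, and start again from the shorter Gauss code.
Thus the size of the data takes care of itself.
Moreover, parities are additive in normal coordinates, which makes it easy to find a small surface with an odd crossing.

The erasing operation is the \emph{parity projection} of Manturov \cite{Man}, who used it to show that a diagram with the fewest crossings has the least genus.
Its description by a double cover is found in Boden and Rushworth \cite{BR}.
The plan of using a sequence of normal annuli and spheres as a witness comes from \cite{INT}, and normal annuli were used as witnesses earlier by Baldwin and Sivek \cite{BS}.
What we add is the observation that parity projection can replace the cutting, together with a linear test for the surfaces which justify it.
As in \cite{INT}, we quote Kuperberg's theorem and general results on normal surfaces from \cite{HLP,JT}.
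No result of \cite{INT} is used.

An algorithm with running time $2^{\cO(c^4)}$, where $c$ is the number of real crossings, is also given in \cite{INT}, and the experiments there suggest the bound $2^{\cO(c)}$.
We prove the latter bound for a different algorithm.

Section 2 reviews virtual knots and parity projection.
Section 3 treats the knot exterior, and Section 4 collects what we need about normal surfaces.
Theorem \ref{thm:main} is proved in Section 5.
The algorithm is given in Section 6, and Section 7 contains closing remarks.

\section{Virtual knots}

\subsection{Gauss codes}

Travel once along a virtual knot diagram.
At each passage through a real crossing, record its label, whether the passage is over or under, and the side from which the other strand arrives.
The resulting word is an \emph{oriented Gauss code}.
Every such code is realized by a diagram, and it determines the virtual knot \cite{Kau}.
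We identify a diagram with its code, and from now on ``crossing'' means real crossing.
To \emph{erase} a crossing is to remove its two entries from the code.

\begin{prob}[Classical knot recognition]
\leavevmode
\begin{description}
\item[Input] An oriented Gauss code $D$ of a virtual knot $K$.
\item[Output] ``Yes'' if $K$ is classical, and ``no'' if it is not.
\end{description}
\end{prob}

Throughout, $D$ is a diagram of $K$ with $c$ crossings, labeled $1,\dots,c$.

\subsection{Knots in thickened surfaces}

A knot in a thickened closed oriented surface has a diagram on that surface, and hence a Gauss code.
The virtual knot given by this code depends only on the isotopy class of the knot \cite{KK,CKS}.
We say that the knot \emph{represents} it.

Conversely, take an oriented square for each crossing of $D$, and draw the two strands along its midlines.
Glue the sides in pairs, respecting orientations, so that the strands are joined as the code prescribes.
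We obtain a closed connected oriented surface $S$ and a curve $\delta\colon\mathbb{S}^1\to S$.
The complementary regions of $\delta$ are open disks, centered at the corners of the squares.
Separating the strands at each crossing gives a knot $J\subset S\times I$ which represents $K$.
If $c=0$, we let $S$ be a sphere.

Write $g(D)$ for the genus of $S$, and $sg(K)$ for the least value of $g(D)$ over all diagrams of $K$.
Then $K$ is classical if and only if $sg(K)=0$.

\begin{thm}[Kuperberg \cite{K}]\label{thm:K}
If $g(D)>sg(K)$, then $J$ is isotopic to a knot disjoint from $C\times I$ for some non-separating simple closed curve $C\subset S$.
\end{thm}

Indeed, \cite[Theorem 1]{K} says that all representatives of $K$ destabilize to the same irreducible one, which must then have the least genus.
This gives a non-contractible curve $C$ as above.
If $C$ separates, then the side which misses the knot has positive genus, and we replace $C$ by a non-separating curve on that side.

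For a surface $F$ properly embedded in $S\times I$, we regard $\partial_kF=F\cap(S\times\{k\})$ as a family of curves in $S$, for $k=0,1$.

\begin{thm}[Waldhausen {\cite[Lemma 3.4]{W}}]\label{thm:W}
Let $F\subset S\times I$ be a disjoint union of incompressible annuli, each with one boundary circle in $S\times\{0\}$ and the other in $S\times\{1\}$.
Then an ambient isotopy carries $F$ to $\partial_0F\times I$.
\end{thm}

\subsection{Parity projection}

Let $\lambda_i$ be the loop in $S$ traced by $\delta$ between its first and second passages through the crossing $i$.
Given a family $C$ of disjoint simple closed curves in $S$, call the crossing $i$ \emph{odd} if the mod $2$ intersection number $\lambda_i\cdot C$ is $1$.
The next lemma is the argument of \cite[Section 3.1]{Man}, in the covering space form of \cite[Section 2.2]{BR}.

\begin{lem}\label{lem:parity}
Suppose that $[C]\neq0$ in $H_1(S;\Z_2)$ and that $J$ is isotopic to a knot $J'$ disjoint from $C\times I$.
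Then the following hold.
\begin{enumerate}
\item[(1)] At least one crossing of $D$ is odd.
\item[(2)] Erasing all odd crossings from $D$ gives a diagram of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of $\delta$ is a circle with $c$ pairs of points identified, so its first homology is generated by $\delta,\lambda_1,\dots,\lambda_c$.
These loops also generate $H_1(S;\Z_2)$, because the complementary regions are disks.
As the intersection form is non-degenerate, one of them meets $C$ oddly.
It is not $\delta$, which is homotopic to the projection of $J'$.

(2) Let $\tilde S\to S$ be the double cover in which a loop $\gamma$ lifts to a loop exactly when $\gamma\cdot C=0$, and give $\tilde S$ the induced orientation.
The cover is trivial over $S-C$.
Hence $J'$ has a lift $\tilde J'\subset\tilde S\times I$ with the same Gauss code as $J'$, and so $\tilde J'$ represents $K$.
Lifting the isotopy, we see that $\tilde J'$ is isotopic to a lift $\tilde J$ of $J$, which therefore represents $K$ as well.

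The diagram of $\tilde J$ is a lift of $\delta$.
Its two passages over the crossing $i$ go through the same point of $\tilde S$ exactly when $\lambda_i$ lifts to a loop, that is, when $i$ is not odd.
In that case the crossing looks the same as it does in $S$.
Thus the Gauss code of $\tilde J$ is $D$ with the odd crossings erased.
\end{proof}

\section{The exterior and its triangulation}

In this section we assume that $g(D)>0$.
Let $M$ be the exterior of $J$, obtained from $S\times I$ by removing the interior of a regular neighborhood $N(J)$.
Let $W$ be the double of $M$ along its whole boundary.

\begin{lem}\label{lem:tri}
From $D$ one can construct, in polynomial time, triangulations of $M$ and $W$ with $\cO(c)$ tetrahedra, such that each $\lambda_i\times\{0\}$ is an edge loop of $M$.
\end{lem}

\begin{proof}
The part of $M$ over each square of $S$ is a copy of one fixed block, namely a cube with two tunnels drilled out.
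Triangulate this block once and for all, so that the midlines of the bottom are subcomplexes and the four sides carry the same triangulation, symmetric about the vertical midline of the side.
Glue $c$ copies as the code prescribes, and subdivide barycentrically twice to get a simplicial complex.
Two copies of the result form $W$.
\end{proof}

We always use these triangulations, and we write $\lambda_i$ for $\lambda_i\times\{0\}$.

\begin{lem}\label{lem:red}
\leavevmode
\begin{enumerate}
\item[(1)] If $M$ is reducible, then $K$ is classical and $W$ contains a non-separating sphere.
\item[(2)] If $M$ is irreducible, then $M$ is $\partial$-irreducible and $W$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Sigma\subset M$ be a sphere which bounds no ball in $M$.
Since $S\times I$ is irreducible, $\Sigma$ bounds a ball there, and this ball contains $N(J)$.
Shrinking the ball gives a diagram of $J$ inside a disk of $S$, so $K$ is classical.
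Both sides of $\Sigma$ in $M$ meet $\partial M$, so they are connected to each other through the second copy of $M$ in $W$.

(2) The surface $S\times\partial I$ is incompressible already in $S\times I$.
A compression of $\partial N(J)$ in $M$ would produce a sphere separating $\partial N(J)$ from $S\times\partial I$, and such a sphere bounds no ball in $M$.
So $\partial M$ is incompressible.
Finally, a union of irreducible manifolds along incompressible surfaces is irreducible.
\end{proof}

\section{Normal surface theory}

\subsection{Normal vectors}

We recall some standard facts; see \cite{HLP,JT,Mat}.
Let $X$ be a compact orientable $3$-manifold triangulated with $n$ tetrahedra.
A \emph{normal surface} is a properly embedded surface, possibly disconnected, which meets each tetrahedron in triangles and quadrilaterals.
These disks fall into $7n$ types, and counting the disks of each type gives a vector $x\in\Z^{7n}$ which determines the surface $F(x)$.
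The vectors that occur are called \emph{normal}.
They are exactly the non-negative integer solutions of the linear \emph{matching equations} which use at most one quadrilateral type in each tetrahedron.

The number of points of $F(x)$ on an edge and the number of its arcs in a face are sums of coordinates of $x$.
Hence the Euler characteristic $\chi(x)$ of $F(x)$ is given by a linear form on $\R^{7n}$ with integer coefficients.
So is the number $x\cdot\gamma$ of times that an edge loop $\gamma$ crosses $F(x)$.
These forms are read off from the triangulation in polynomial time.

For a normal vector $x$, put
\[
L(x)=\{\,y\in\R^{7n}\mid y\text{ satisfies the matching equations, and }y_j=0\text{ whenever }x_j=0\,\}.
\]
This linear space contains the vector of every component of $F(x)$.
The cone of non-negative vectors in $L(x)$ is the \emph{carrier} of $x$.
It spans $L(x)$, since it contains a neighborhood of $x$ in $L(x)$.

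A non-zero normal vector is \emph{fundamental} if it is not a sum of two non-zero normal vectors.
Every normal vector is a sum of fundamental ones.

\begin{thm}[Hass, Lagarias and Pippenger {\cite[Lemma 6.1]{HLP}}]\label{thm:HLP}
The coordinates of a fundamental vector are at most $n2^{7n+2}$.
\end{thm}

\subsection{Vertex surfaces}

A connected two-sided normal surface $F(x)$ is a \emph{vertex surface} if $\dim L(x)=1$.

\begin{thm}[Jaco and Tollefson {\cite[Theorem 5.2]{JT}}]\label{thm:spheres}
If $X$ is closed, then it contains a family of disjoint spheres, each a vertex surface, such that cutting along them and capping off with balls yields irreducible manifolds.
\end{thm}

A connected sum of irreducible manifolds contains no non-separating sphere.
So if $X$ contains a non-separating sphere, then some member of this family is non-separating.

An annulus is \emph{essential} if it is incompressible, $\partial$-incompressible and not $\partial$-parallel.
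If $X$ is irreducible and $\partial$-irreducible, then every essential annulus is isotopic to a normal one \cite[Section 3.3]{Mat}.
A normal surface has \emph{least weight} if it meets the edges in the fewest points among the normal surfaces isotopic to it.

\begin{thm}[Jaco and Tollefson {\cite[Corollary 6.8]{JT}}]\label{thm:annuli}
Let $X$ be irreducible and $\partial$-irreducible, and let $F(x)$ be a two-sided essential annulus of least weight.
Then every vertex surface whose vector lies in the carrier of $x$ is an annulus or a torus.
\end{thm}

\begin{cor}\label{cor:flat}
In the situation of Theorem \ref{thm:annuli}, $\chi$ vanishes on $L(x)$.
\end{cor}

\begin{proof}
Each extreme ray of the carrier contains the vector of a vertex surface: take the smallest non-zero integer vector on the ray, and double it if its surface is one-sided.
So $\chi$ vanishes on these rays, and they span $L(x)$.
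\end{proof}

\section{The proof that the problem belongs to NP}

\subsection{Annular and spherical vectors}

\begin{defi}\label{def:vectors}
Suppose that $g(D)>0$.
\begin{itemize}
\item A normal vector $x$ of $M$ is \emph{annular} if $F(x)$ misses $\partial N(J)$, the form $\chi$ vanishes on $L(x)$, and $x\cdot\lambda_i$ is odd for some $i$.
In this case, $D_x$ denotes the diagram obtained from $D$ by erasing every crossing $i$ for which $x\cdot\lambda_i$ is odd.
\item A normal vector $x$ of $W$ is \emph{spherical} if $\dim L(x)=1$, $\chi(x)=2$, and $x\cdot\gamma$ is odd for some edge loop $\gamma$.
\end{itemize}
\end{defi}

These conditions can be checked in time polynomial in $c$ and the binary length of $x$.
A basis of $L(x)$ is found by Gaussian elimination.
The surface $F(x)$ misses $\partial N(J)$ exactly when the disk types meeting $\partial N(J)$ have coordinate zero.
For $\gamma$, it suffices to try the basis of cycles given by a spanning tree of the $1$-skeleton.

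\begin{lem}\label{lem:sound}
\leavevmode
\begin{enumerate}
\item[(1)] If $x$ is annular, then $D_x$ is a diagram of $K$ with fewer crossings than $D$.
\item[(2)] If $x$ is spherical, then $x$ is fundamental and $K$ is classical.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $G$ be a component of $F(x)$.
Its vector lies in $L(x)$, so $\chi(G)=0$.
Since $\partial G\subset S\times\partial I$, projecting $G$ to $S$ shows that $[\partial_0G]=[\partial_1G]$ in $H_1(S;\Z_2)$.
If this class is non-zero, then $G$ meets both $S\times\{0\}$ and $S\times\{1\}$.
It is then an annulus, and it is incompressible in $S\times I$ because its core is homologically non-trivial.

Let $F'$ be the union of the components whose class is non-zero, and put $C=\partial_0F'$.
Then $[C]=[\partial_0F(x)]$, so $\lambda_i\cdot C\equiv x\cdot\lambda_i\pmod 2$ for all $i$.
In particular, $[C]\ne0$.
The isotopy of Theorem \ref{thm:W}, applied to $F'$, carries $J$ to a knot disjoint from $C\times I$.
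Now Lemma \ref{lem:parity} gives the assertion.

(2) Write $x=kx_0$, where $k>0$ and $x_0$ generates the integer points of the line $L(x)$.
The integer $k$ divides both $\chi(x)=2$ and the odd number $x\cdot\gamma$, so $k=1$.
Hence $x$ is fundamental and $F(x)$ is connected.
Thus $F(x)$ is a sphere, and it is non-separating because $\gamma$ crosses it an odd number of times.
So $W$ is reducible.
By Lemma \ref{lem:red}, $M$ is reducible and $K$ is classical.
\end{proof}

\begin{lem}\label{lem:exist}
If $g(D)>sg(K)$, then there is a fundamental vector which is annular or spherical.
\end{lem}

\begin{proof}
Suppose first that $M$ is reducible.
By Lemma \ref{lem:red} and Theorem \ref{thm:spheres}, some vertex surface in $W$ is a non-separating sphere.
Some edge loop crosses it an odd number of times, so its vector is spherical.
This vector is fundamental by Lemma \ref{lem:sound}.

Suppose now that $M$ is irreducible, and hence $\partial$-irreducible.
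Take $C$ as in Theorem \ref{thm:K}.
Reversing the isotopy carries $C\times I$ to a two-sided annulus $A\subset M$.
It is incompressible because $C$ is non-separating.
It is neither $\partial$-compressible nor $\partial$-parallel, because its boundary circles lie in different components of $\partial M$.
Let $F(x)$ be a normal annulus of least weight isotopic to $A$.
Then $F(x)$ misses $\partial N(J)$, and $\chi$ vanishes on $L(x)$ by Corollary \ref{cor:flat}.
Since $\partial_0F(x)$ is isotopic to $C$, Lemma \ref{lem:parity}(1) shows that $x\cdot\lambda_i$ is odd for some $i$.

Write $x$ as a sum of fundamental vectors.
By linearity, $y\cdot\lambda_i$ is odd for some summand $y$.
As $0\le y\le x$, the surface $F(y)$ misses $\partial N(J)$ and $L(y)\subset L(x)$.
Therefore $y$ is annular.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
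A witness is a finite sequence $w$ of integer vectors written in binary.
On input $(D,w)$, the verifier does the following.
\begin{enumerate}
\item Construct $S$ from $D$, and compute $g(D)$ from the Euler characteristic. Accept if $g(D)=0$.
\item Construct the triangulations of Lemma \ref{lem:tri}. Read the next vector $x$ of $w$, and reject if there is none.
\item If $x$ is spherical, accept. If $x$ is annular, replace $D$ by $D_x$ and go back to step 1. Otherwise reject.
\end{enumerate}
By Lemma \ref{lem:sound}(1), every diagram which appears represents $K$, and each replacement lowers the number of crossings.
A diagram without crossings is accepted in step 1, so at most $c$ vectors are read.

\begin{claim}
If some witness is accepted, then $K$ is classical.
If $K$ is classical, then some witness of length $\cO(c^3)$ is accepted.
\end{claim}

Acceptance in step 1 means that $K$ has a diagram of genus zero, and acceptance in step 3 is justified by Lemma \ref{lem:sound}(2).
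Conversely, let $K$ be classical.
Whenever step 2 is reached, we have $g(D)>0=sg(K)$, and we let the next vector be the one given by Lemma \ref{lem:exist}.
The verifier then never rejects, so it accepts.
By Lemma \ref{lem:tri} and Theorem \ref{thm:HLP}, each vector has $\cO(c)$ coordinates of $\cO(c)$ bits.

\begin{claim}
The verifier runs in time polynomial in the length of $(D,w)$.
\end{claim}

There are at most $c+1$ rounds, each on a diagram with at most $c$ crossings.
A round takes polynomial time by Lemma \ref{lem:tri} and the paragraph following Definition \ref{def:vectors}.
\end{proof}

\section{An exponential time algorithm}

To find an annular or spherical vector, it is enough to search through the possible sets of non-zero coordinates.

\begin{lem}\label{lem:search}
If $g(D)>0$, then in time $2^{\cO(c)}$ one can find an annular or spherical vector of polynomial length, or determine that there is no annular or spherical vector.
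\end{lem}

\begin{proof}
In each of $M$ and $W$, run through the $2^{\cO(c)}$ non-empty sets $Z$ of disk types with at most one quadrilateral type per tetrahedron.
Let $L_Z$ be the space of solutions of the matching equations which vanish outside $Z$.
By linear programming, find an integer vector $u\in L_Z$ with $u_j\ge1$ for all $j\in Z$, and skip $Z$ if there is none.
Compute a basis $b_1,\dots,b_r$ of the lattice of integer points of $L_Z$.
Both steps take polynomial time \cite{Sch}.

In $W$, a spherical vector with support $Z$ exists only if $r=1$, and it is then one of $\pm b_1$, by Lemma \ref{lem:sound}(2).
We test these two vectors.

In $M$, we test the normal vectors $b_k+2mu$ for $k=1,\dots,r$, where $m$ is the largest absolute value of a coordinate in the basis.
They all have support $Z$.
If $x$ is an annular vector with support $Z$ and $x\cdot\lambda_i$ is odd, then $b_k\cdot\lambda_i$ is odd for some $k$.
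The other conditions for being annular depend only on the support, so $b_k+2mu$ is annular.
\end{proof}

\begin{alg}\label{alg}
Given a diagram $D$, do the following.
\begin{enumerate}
\item If $g(D)=0$, output $0$. Otherwise run the search of Lemma \ref{lem:search}.
\item If it finds a spherical vector, output $0$.
\item If it finds an annular vector $x$, replace $D$ by $D_x$ and go back to step 1.
\item If it finds nothing, output $g(D)$.
\end{enumerate}
\end{alg}

\begin{thm}
Algorithm \ref{alg} computes $sg(K)$, and so decides whether $K$ is classical, in time $2^{\cO(c)}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:sound}, step 2 is correct, and step 3 preserves $K$ and occurs at most $c$ times.
Step 4 is correct by Lemma \ref{lem:exist}.
The time bound follows from Lemma \ref{lem:search}.
\end{proof}

\section{Discussion}

Lemma \ref{lem:exist} assumes only that $g(D)>sg(K)$.
Hence, if the verifier accepts in step 1 as soon as $g(D)\le k$, the same proof shows that deciding whether $sg(K)\le k$, for given $D$ and $k\geq 0$, is in NP.

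Two limitations remain.
First, the constant in the exponent of our time bound is large, and we make no claim about practical performance.
Second, we used that $K$ has one component, in particular to choose the curve in Theorem \ref{thm:K} to be non-separating.
Parity projection is available for links \cite{BR}, but a link may lie on both sides of a separating annulus, which our test does not detect.
So the argument does not answer the question in \cite{INT} of whether classical link recognition is in NP.

\end{document}
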